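# The wave trace of rough potentials: optimal normalization and regularity of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. F. Smith proved that finite-order expansions of the relative wave trace of $-\Delta+V$ characterize $V\in H^m$. He assumed $V\in L^\infty_c$ in dimensions $d\le3$, and the stronger condition $\widehat V\in L^1$ for $d\ge4$. We show that his theorem holds for all $V\in L^\infty_c$ if and only if $d\le5$. In higher dimensions we find the exact number of additional time integrations that makes it true. We also treat unbounded potentials in $L^2_c\cap L^p$ for every $p>d/2$, and we characterize fractional Sobolev and Besov regularity.

## 1. Introduction

Throughout, $V$ is real and compactly supported, and $V\in L^p(\mathbb R^d)$ with $2\le p\le\infty$ and $p>d/2$. Let $H_V=-\Delta+V$. For an even test function $\phi$ put
$$f(E)=\int_{\mathbb R}\phi(t)\cos(t\sqrt E)\,dt,\qquad w_V(\phi)=2\operatorname{tr}\big(f(H_V)-f(H_0)\big).$$
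The trace exists by Section 3. For bounded $V$, $w_V$ is the relative trace $\operatorname{Tr}(U_V-U_0)$ of the wave group [S1, §2]. The part of $w_V$ that is linear in $V$ is a universal distribution times $\int V$. We denote the rest by $\mu_V$.

Let $\mathcal D=t^{-1}\partial_t$ and $N_d=\max(0,\lceil (d-4)/2\rceil)$. For an integer $N\ge N_d$ we seek an even function $\alpha_V$ such that
$$\mu_V(\phi)=\int_0^\infty t^{2N+4-d}\,\alpha_V(t)\,\mathcal D^N\phi(t)\,dt\qquad\text{for all even }\phi\in C_c^\infty(\mathbb R).\tag{1}$$
Since $\mathcal D$ is a bijection on even test functions, there is at most one continuous $\alpha_V$. Raising $N$ by one replaces $\alpha_V(t)$ by the average $-\int_0^1u^{2N+4-d}\alpha_V(ut)\,du$.

### Previous results

The best previous result that I know of is Smith's [S1, Theorem 1.1], which concerns $N=N_d$. Assume that $V\in L^\infty$ if $d\le3$, and that $\widehat V\in L^1$ if $d\ge4$. Then (1) holds with $\alpha_V$ continuous. For integer $m$, $V\in H^m$ implies $\alpha_V\in C^{2m}$. Conversely, if $\alpha_V$ is an even polynomial plus $O(t^{2m})$, then $V\in H^m$.

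For the heat trace, the corresponding equivalence at integer orders holds for $V\in L^\infty_c$ in every dimension. This is due to Smith and Zworski [SZ]; see [S2] for manifolds. As [S1] points out, heat trace expansions do not imply wave trace expansions.

### New results

We write $C^a$ for the Hölder space when $a$ is not an integer.

**Theorem 1.** Let $d\ge1$ and $N\ge N_d$. Assume one of the following:

- **(H1)** $V\in L^p_c$ with $2\le p\le\infty$, $p>d/2$, and $N\ge d-4+\dfrac d{2p}$.
- **(H2)** $V$ has compact support and $\widehat V\in L^1$.

Then:

**(a)** Formula (1) holds with an even continuous function $\alpha_V$.

**(b)** If $V\in H^s$ for a real $s\ge0$, then $\alpha_V\in C^{2s}_{\rm loc}(\mathbb R)$. If $s=m$ is an integer, then $\alpha_V(t)=\sum_{j=0}^ma_{j+2}t^{2j}+o(t^{2m})$, where $a_{j+2}$ is a nonzero universal multiple of the heat invariant of order $j+2$.

**(c)** For an integer $m\ge1$, $V\in H^m$ if and only if $\alpha_V-P=O(t^{2m})$ on $(0,1)$ for some even polynomial $P$.

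**(d)** For noninteger $s>0$ and $2\le q\le\infty$, $V\in B^s_{2,q}$ if and only if
$$t^{-2s}\big(\alpha_V(t)-P(t)\big)\in L^{q/2}\big((0,1),dt/t\big)$$
for some even polynomial $P$. The case $q=2$ characterizes $H^s$.

Hypothesis (H1) covers the following cases.

| Dimension | Potentials | Order $N$ |
|---|---|---|
| $d\le3$ | $L^2_c$ | $0$, as in [S1] |
| $d=4,5$ | $L^\infty_c$ | $d-4=N_d$, as in [S1] |
| $d\ge6$ | $L^\infty_c$ | $d-4$ |
| $d\ge4$ | $L^p_c$, $p>d/2$ | $d-3$ |

Under Smith's hypotheses, only the statements of noninteger order are new. The next theorem shows that the order $d-4$ is optimal.

**Theorem 2.** Let $d\ge6$, $N_d\le N\le d-5$, and $0<\beta<\frac13\big(d-N-\frac{29}6\big)$. There is a real, radial, compactly supported $V\in C^\beta(\mathbb R^d)$ for which (1) holds with no locally bounded function $\alpha_V$.

Thus an order $N\ge N_d$ works for all bounded compactly supported potentials exactly when $N\ge d-4$. In particular, **Smith's theorem holds with $L^\infty_c$ in place of his a priori class if and only if $d\le5$.**

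The exponent $d/2$ is the scaling-critical one. For $p<d/2$ the form of $H_V$ need not be bounded below. We do not treat $p=d/2$, and we do not claim that the order $d-3$ is optimal for finite $p$.

The Bessel function formula for the Born terms comes from [S1]. The use of positivity of the quadratic term, followed by a bootstrap, comes from [SZ, S1]. The main new ingredient is the frequency-localized estimate of Proposition 5. Its endpoint case uses an integration by parts identity of the kind used for Feynman integrals [CT]. Theorem 2 applies uniform boundedness to a single Born term, a strategy used for dispersive estimates in [GV].

## 2. Preliminaries

Put
$$b=\frac d{2p}\in[0,1),\qquad \kappa=2-2b,\qquad \frac1r=\frac12+\frac1{2p}.$$
Under (H2) we take $p=\infty$. The Schatten classes are denoted by $\mathfrak S_u$.

As in [S1], let $G_\nu(x^2)=\sqrt\pi\,(2x)^{-\nu}J_\nu(x)$. The function $G_\nu(w)$ is entire in $(\nu,w)$, and $G_{-1/2}(x^2)=2\cos x$. We use the following standard facts [W]:
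$$G_\nu'=-G_{\nu+1},\qquad \mathcal D\big[t^{2\nu}G_\nu(t^2E)\big]=\tfrac12t^{2\nu-2}G_{\nu-1}(t^2E),\qquad |G_\nu(x^2)|\lesssim(1+x)^{-\operatorname{Re}\nu-1/2}.\tag{2}$$
The bound holds for $x\ge0$, locally uniformly in $\nu$. For $\nu>-1/2$, Poisson's integral gives
$$G_\nu(x^2)=\frac{4^{-\nu}}{\Gamma(\nu+\frac12)}\int_{-1}^1(1-v^2)^{\nu-1/2}e^{ixv}\,dv.\tag{3}$$
So for every $\nu\ge-1/2$, $G_\nu(x^2)$ is the Fourier transform of an even positive measure on $[-1,1]$.

Define $Ih(Q)=(2\pi)^{-d}\int_{\mathbb R^d}h(Q+|\xi|^2)\,d\xi$. Sonine's integral $\int_{\mathbb R}G_{\nu+1/2}(x^2+w)\,dx=\sqrt\pi\,G_\nu(w)$ gives, for $\nu>d$,
$$I[G_\nu(t^2\cdot)](Q)=(4\pi)^{-d/2}t^{-d}G_{\nu-d/2}(t^2Q).\tag{4}$$

For $z\notin[0,\infty)$ let $R=R(z)=(z-H_0)^{-1}$. For $L\in2^{\mathbb Z}$ let $P_L$ be the spectral projection of $H_0$ onto $\{E:L\le|z-E|<2L\}$. Then $\|RP_L\|\le1/L$, and $P_L=0$ unless $2L>\operatorname{dist}(z,[0,\infty))$.

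**Lemma 3.**

1. We have $\|P_L\|_{L^2\to L^{r'}}\lesssim L^{b/2}$. Hence $\|P_LWP_{L'}\|\lesssim(LL')^{b/2}\|W\|_p$.
2. If $d\ge3$ and $|z|,L,L'\lesssim1$, then $\|P_L\|_{L^2\to L^\infty}\lesssim L^{1/2}$ and $\|P_LWP_{L'}\|_{\mathfrak S_2}\lesssim(LL')^{1/2}\|W\|_{\dot H^{-1/2}}$.
3. If $d\le2$, then $\|P_LWP_{L'}\|_{\mathfrak S_2}\lesssim(LL')^{d/8}\|W\|_2$.

*Proof.* (1) As quadratic forms,
$$P_L\lesssim\frac{L^2}{L^2+(H_0-\operatorname{Re}z)^2}=\frac L2\int e^{-L|\tau|}e^{i\tau(H_0-\operatorname{Re}z)}\,d\tau.$$
The dispersive estimate $\|e^{i\tau H_0}\|_{L^r\to L^{r'}}\lesssim|\tau|^{-b}$ gives $\|P_Lu\|_2^2\lesssim L^b\|u\|_r^2$. Now use duality and Hölder's inequality.

(2) The shell defining $P_L$ has volume $O(L)$, which gives the first bound. For the second, fix $\theta\ne0$ and write $\xi=(\xi_\parallel,\xi_\perp)$ relative to $\theta$. Put $w=|\xi_\perp|^2$. After integration over the angles, Lebesgue measure becomes $Cw^{(d-3)/2}dw\,d\xi_\parallel$, with $w\lesssim1$. The map $(\xi_\parallel,w)\mapsto(|\xi|^2,|\xi-\theta|^2)$ is injective, with Jacobian $2|\theta|$. So the set where $\xi$ lies in the $L$-shell and $\xi-\theta$ lies in the $L'$-shell has measure $O(LL'/|\theta|)$. Integrate this against $|\widehat W(\theta)|^2$.

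(3) The shell has volume $O(L^{d/2})$, so $\|P_LW\|_{\mathfrak S_2}\lesssim L^{d/4}\|W\|_2$. Take the geometric mean with the same bound for $WP_{L'}$. ∎

## 3. The Born series

In this section we may assume $p<\infty$, taking $p=2d$ if $V$ is bounded. We allow all even smooth $\phi$ which, with all their derivatives, decay faster than every exponential. Then $f$ is entire, and $f(\zeta^2)=\widehat\phi(\zeta)$ decays rapidly in horizontal strips.

For $\gamma\ge1$ let $\Gamma_\gamma=\{\zeta^2:\operatorname{Im}\zeta=\gamma\}$, oriented positively around $[0,\infty)$. On this parabola,
$$\operatorname{dist}(z,[0,\infty))\ge\gamma|z|^{1/2},\qquad\|(1+H_0)R\|\le3|z|.$$
By the Kato–Seiler–Simon inequality [Si, Theorem 4.1], $V(1+H_0)^{-1}\in\mathfrak S_p$ and $|V|^{1/2}(1+H_0)^{-1/2}\in\mathfrak S_{2p}$. In particular $H_V$ is self-adjoint on $H^2$ and bounded below. Define
$$F_k[W_1,\dots,W_k]=\frac1{2\pi i}\int_{\Gamma_\gamma}f(z)\,RW_1R\cdots W_kR\,dz,\qquad w_k[V](\phi)=2\operatorname{tr}F_k[V,\dots,V].$$

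**Lemma 4.**

1. We have $\|F_k[W_1,\dots,W_k]\|_{\mathfrak S_1}\le C_{\phi,k}\prod_j\|\langle x\rangle^{d+2}W_j\|_p$.
2. We have $f(H_V)-f(H_0)=\sum_{k\ge1}F_k[V,\dots,V]$ in $\mathfrak S_1$. Thus $\mu_V=\sum_{k\ge2}w_k[V]$.
3. Let $n\ge0$ and $N\ge N_d$. For all $k_0$ above a threshold independent of $V$, the sum $\sum_{k>k_0}w_k[V]$ has the form (1), with an even function $\alpha_{>k_0}\in C^n(\mathbb R)$ of at most exponential growth.

*Proof.* (1) Put $T=(1+H_0)^{-1}$ and $l=d+2$. In each resolvent substitute
$$R=-\sum_{j<l}(z+1)^jT^{j+1}+(z+1)^lT^lR.$$
The terms that are polynomial in $z$ integrate to zero by Cauchy's theorem. Every other term contains a factor $W_jT^l$ or $T^lW_1$, and its remaining factors have operator norms polynomially bounded in $z$. Finally,
$$WT^l=\big(\langle x\rangle^lWT\big)\cdot\big((1+H_0)\langle x\rangle^{-l}T^l\big).$$
The first factor has norm $\lesssim\|\langle x\rangle^lW\|_p$. The second is a finite sum of operators $u(x)v(D)$ with $u,v=O(\langle\cdot\rangle^{-d-1})$, so it is trace class [Si, Theorem 4.5].

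(2) Let $v=|V|^{1/2}$, $\tilde v=v\operatorname{sgn}V$ and $\mathcal K=vR\tilde v$. On $\Gamma_\gamma$ we have $\|\mathcal K\|_{\mathfrak S_p}\le C_V|z|$. Summing Lemma 3(1) over $L$ gives $\|\mathcal K\|\le C_V|z|^{(b-1)/2}$, which is at most $1/2$ when $\gamma\ge\gamma_0(V)$. Since $R(VR)^k=R\tilde v\,\mathcal K^{k-1}vR$, the series $(z-H_V)^{-1}=\sum_kR(VR)^k$ converges there.

For $k\ge p+1$ we have $\|\mathcal K^{k-1}\|_{\mathfrak S_1}\le\|\mathcal K\|_{\mathfrak S_p}^p\|\mathcal K\|^{k-1-p}$. Hence, for any $J$ and all $k_0\ge k_0(d,p,J)$,
$$\sum_{k>k_0}\|R(VR)^k\|_{\mathfrak S_1}\le C_V|z|^{-J}\qquad(z\in\Gamma_\gamma,\ \gamma\ge\gamma_0).\tag{5}$$
Insert the series into Cauchy's formula for $f(H_V)$. Use (5) for large $k$ and part (1) for the other terms.

(3) For $\nu>-1$ put $\mathcal B_\nu\phi(E)=\int_0^\infty t^{2\nu+1}G_\nu(t^2E)\phi(t)\,dt$. By (2),
$$f=\mathcal B_{-1/2}\phi,\qquad \mathcal B_\nu\phi=-2\mathcal B_{\nu+1}\mathcal D\phi,\qquad(\mathcal B_\nu\phi)'=-\mathcal B_{\nu+1}\phi.\tag{6}$$
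Thus $f=(-2)^N\mathcal B_{N-1/2}\mathcal D^N\phi$. By Fubini's theorem the required representation holds with
$$\alpha_{>k_0}(t)=\frac{(-2)^N}{\pi i}|t|^{d-4}\int_{\Gamma_\gamma}G_{N-1/2}(t^2z)\sum_{k>k_0}\operatorname{tr}R(VR)^k\,dz.$$
The integral is independent of $\gamma\ge\gamma_0$. On $\Gamma_\gamma$ we have $|\partial_t^jG_{N-1/2}(t^2z)|\lesssim|z|^{j/2}e^{\gamma|t|}$. So, for $J$ large, the $j$-th derivative of the integral is $O(e^{\gamma|t|}\gamma^{j+2-2J})$ for $j\le n$. Choose $\gamma=\max(\gamma_0,1/|t|)$. This gives the growth bound, and it shows that $\alpha_{>k_0}$ and its first $n$ derivatives tend to zero at $t=0$. ∎

### The individual terms

Let $\mathbf W=(W_1,\dots,W_k)$ be Schwartz functions. Indices are cyclic, and we write $E_j=|\xi_j|^2$ and $\theta_j=\xi_j-\xi_{j+1}$. With square brackets denoting divided differences, set
$$\mathcal T(g;\mathbf W)=(2\pi)^{-dk}\int g[E_1,\dots,E_k]\prod_j\widehat W_j(\theta_j)\,d\xi_1\cdots d\xi_k.$$

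Suppose for the moment that $V$ is a Schwartz function, possibly complex. The Fourier kernel of $F_k[V,\dots,V]$ is then a Schwartz function. Its integral over the diagonal is the integral above, with $f[E_1,\dots,E_k,E_1]$ in place of $g[E_1,\dots,E_k]$. We have $\sum_jf[E_1,\dots,E_k,E_j]=f'[E_1,\dots,E_k]$, so cyclic symmetry gives
$$w_k[V](\phi)=\tfrac2k\,\mathcal T(f';V,\dots,V).$$
For $k=1$ this is a multiple of $\int V$.

For $\lambda$ in the simplex $\Sigma=\{\lambda_j\ge0,\ \sum\lambda_j=1\}$ put
$$Q_\lambda(\theta)=\sum_j\lambda_j|\xi_j|^2-\Big|\sum_j\lambda_j\xi_j\Big|^2=\sum_{i<j}\lambda_i\lambda_j|\xi_i-\xi_j|^2,$$
and define
$$\langle F;\mathbf W\rangle=(2\pi)^{-d(k-1)}\int_\Sigma\int_{\theta_1+\dots+\theta_k=0}F(Q_\lambda(\theta))\prod_j\widehat W_j(\theta_j)\,d\theta_1\cdots d\theta_{k-1}\,d\lambda.$$
The Hermite–Genocchi formula $g[E_1,\dots,E_k]=\int_\Sigma g^{(k-1)}(\sum\lambda_jE_j)\,d\lambda$ gives
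$$\mathcal T(g;\mathbf W)=\langle Ig^{(k-1)};\mathbf W\rangle.\tag{7}$$

By (4) and (6), for large $n$,
$$If^{(k)}=(-1)^k(-2)^n(4\pi)^{-d/2}\mathcal B_{k+n-(d+1)/2}\mathcal D^n\phi.$$
For $k\ge2$ we have $\nu_k:=k+N-\frac{d+1}2\ge-\frac12$, so (6) lets us lower $n$ to $N$. Hence, for Schwartz $V$, the term $w_k[V]$ has the form (1) with the function $\alpha_k[V]=\alpha_k[V,\dots,V]$, where
$$\alpha_k[\mathbf W](t)=\frac{2(-1)^k(-2)^N}{k(4\pi)^{d/2}}\;t^{2k-4}\,\langle G_{\nu_k}(t^2\cdot);\mathbf W\rangle.\tag{8}$$

## 4. The main estimate

Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. Let $S_M=\chi(D/M)$. Since $V$ has compact support, $S_MV$ is a Schwartz function. Fix $\sigma\ge1$, and for dyadic $M\ge2$ put
$$\alpha_{k,M}=\alpha_k[S_MV]-\alpha_k[S_{M/2}V],\qquad e_M=\int_{|\theta|\le2M}\Big(\frac{|\theta|}M\Big)^{2\sigma}|\widehat V(\theta)|^2\,d\theta.$$

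**Proposition 5.** Let $K=\|V\|_p$ under (H1), and $K=\|\widehat V\|_1$ under (H2). For $k\ge3$ and $t\in\mathbb R$,
$$|\alpha_{k,M}(t)|\le C(d,p,N,k,\sigma)\,|t|^{\kappa(k-2)}K^{k-2}e_M.$$

*Proof.*

### Step 1. Two factors have high frequency

Replace $V$ by $M^{-2}V(\cdot/M)$, $t$ by $Mt$, and $M$ by $1$. Both sides are multiplied by $M^{d-4}$. So it suffices to estimate $\alpha_k[S_1V]-\alpha_k[S_{1/2}V]$ for $t>0$. Put $\varepsilon=e_1^{1/2}$ and $\Pi=\varepsilon^2K^{k-2}$.

Telescope the difference, so that each term has one entry $(S_1-S_{1/2})V$. Split every other entry using $S_c+(1-S_c)$, where $c=1/(8k)$. The term in which all these entries carry $S_c$ vanishes, because $\sum\theta_j=0$.

We are left with finitely many tuples $W_j=m_j(D)V$, where the $m_j$ are fixed smooth multipliers supported in $|\theta|\le2$. In each tuple at least two of the $m_j$ vanish on $|\theta|<c$. Choose two such entries and call them *marked*. Every entry satisfies $\|W_j\|_p+\|W_j\|_\infty\lesssim K$. The marked entries also satisfy $\|W_j\|_2+\|W_j\|_{\dot H^{-1/2}}\lesssim\varepsilon$. We must prove
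$$|\alpha_k[\mathbf W](t)|\lesssim t^{\kappa(k-2)}\Pi.\tag{9}$$
Under (H2) this follows from (8), the boundedness of $G_{\nu_k}$ on $[0,\infty)$, and Young's inequality. From now on assume (H1).

### Step 2. Reduction to bounded energies

On the support of the integrand, $0\le Q_\lambda\le Q_0:=4k^2$. For smooth $F$ we have
$$|\langle F;\mathbf W\rangle|\lesssim\|F\|_{C^{dk}[0,Q_0]}\,\Pi.\tag{10}$$
Indeed, on that support $\int_\Sigma F(Q_\lambda)\,d\lambda$ agrees with a compactly supported $C^{dk}$ function on $\mathbb R^{d(k-1)}$, and such a function has an integrable Fourier transform. So $\langle F;\mathbf W\rangle$ is a superposition of integrals of products of translates of the $W_j$, and Hölder's inequality applies.

Put $\rho_0=c/32$. Estimate (10) proves (9) for $t\le1/\rho_0$. Assume now that $t\ge1/\rho_0$.

Take a smooth $\chi_0$ equal to $1$ on $(-\infty,Q_0+1]$ and to $0$ on $[Q_0+2,\infty)$. For $\nu>0$ and $0\le Q\le Q_0$ we claim that
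$$I\big[(\chi_0G_\nu(t^2\cdot))^{(k-1)}\big](Q)=\frac{(-1)^{k-1}}{(4\pi)^{d/2}}\,t^{2k-2-d}\,G_{\nu+k-1-d/2}(t^2Q)+O(t^{-\infty}),\tag{11}$$
with the error measured in $C^\infty[0,Q_0]$.

Note that $Ih(Q)=C\int_Q^\infty h(E)(E-Q)^{d/2-1}dE$. For large $\nu$, (4) and repeated integration by parts show that the error is a constant times
$$t^{-2J}\int_{Q_0+1}^\infty G_{\nu-J}(t^2E)\,\partial_E^J\Big[(1-\chi_0(E))\,\partial_E^{k-1}(E-Q)^{d/2-1}\Big]dE.$$
For large $J$, (2) shows that this expression is holomorphic in $\operatorname{Re}\nu>0$, and that it is $O(t^{-J})$ together with its $Q$-derivatives. Analytic continuation in $\nu$ proves (11).

Take $\nu=N+\frac12$ and $g(E)=\chi_0(E)G_{N+1/2}(t^2E)$. By (7), (8), (10) and (11), it remains to prove
$$t^{d-2}|\mathcal T(g;\mathbf W)|\lesssim t^{\kappa(k-2)}\Pi.\tag{12}$$

### Step 3. Passing to resolvents

Say that $h\in C_c^\infty(\mathbb R)$ has *size $A$ at scale $\rho$* if it is supported in $|E|\lesssim\rho^2$ and $|h^{(j)}|\le C_jA(t/\rho)^j$ for all $j$. By (2), a dyadic partition of unity gives
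$$g=g_*+\sum_\rho g_\rho\quad\text{on }[0,\infty),\qquad\rho\in\{\rho_0,\rho_0/2,\dots\},\quad\rho\ge1/t.$$
Here $g_*=\chi_*G_{N+1/2}(t^2\cdot)$, with a fixed $\chi_*\in C_c^\infty(0,\infty)$, has size $t^{-N-1}$ at scale $1$. Each $g_\rho$ is supported in $[-\rho^2,\rho^2]$ and has size $(t\rho)^{-N-1}$ at scale $\rho$. The last piece, with $\rho\sim1/t$, covers $E=0$. The others are supported where $E\sim\rho^2$.

Let $h$ have size $A$ at scale $\rho\le1$. Take $\eta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, take $n$ large, and set
$$\tilde h(E+iy)=\eta(ty/\rho)\sum_{j\le n}h^{(j)}(E)\frac{(iy)^j}{j!}.$$
Then $\bar\partial\tilde h$ is supported in $|y|\le\rho/t$, and $|\bar\partial\tilde h|\lesssim A(t/\rho)(t|y|/\rho)^n$. The Cauchy–Pompeiu (Helffer–Sjöstrand) formula gives
$$h[E_1,\dots,E_k]=-\frac1\pi\int\bar\partial\tilde h(z)\prod_j(z-E_j)^{-1}\,dE\,dy,\qquad z=E+iy.$$

The divided difference vanishes unless some $E_j$ lies in $\operatorname{supp}h$. Since $|\theta_j|\le2$, all the $|\xi_j|$ are then at most a constant $C_0\geq 1$. So we may insert $\prod_j\chi(\xi_j/C_0)$ into $\mathcal T$ before using the formula. With $\tilde R=\chi(D/C_0)R(z)$ we get
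$$\mathcal T(h;\mathbf W)=-\frac1\pi\int\bar\partial\tilde h(z)\operatorname{tr}\big(\tilde RW_1\cdots\tilde RW_k\big)\,dE\,dy.$$
Consequently,
$$|\text{trace}|\le B_0|y|^{-a}\quad\Longrightarrow\quad|\mathcal T(h;\mathbf W)|\lesssim A\rho^2(t/\rho)^aB_0.\tag{13}$$
The same holds for divided differences with repeated nodes, which produce powers of $\tilde R$. When $\rho=1$, an extra factor $\log(1/|y|)$ in the trace costs a factor $\log t$.

In particular, consider a piece of $g$ at scale $\rho$. A trace bound $B_0|y|^{-(1-b)(k-2)}$ shows that this piece contributes to the left side of (12) at most a constant times
$$B_0\,\rho^{4-d}(t\rho)^{-\omega}\,t^{\kappa(k-2)},\qquad\omega:=N+3-d+(1-b)(k-2).\tag{14}$$
By (H1), $\omega\ge0$. Since $N$ is an integer, $\omega=0$ only if $k=3$, $p=\infty$ and $N=d-4$.

We will use the following summation rule. Suppose that $\|P_LW_jP_{L'}\|_{\mathfrak S_{u_j}}\le A_j(LL')^{a_j}$ for $L,L'\lesssim1$, where $\sum1/u_j=1$ and $a_{j-1}+a_j\le n_j$. Decompose each resolvent into shells $|y|\lesssim L\lesssim1$ and apply Hölder's inequality for Schatten norms. This gives
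$$\Big|\operatorname{tr}\prod_j\tilde R^{n_j}W_j\Big|\lesssim|y|^{2\sum a_j-\sum n_j}\prod_jA_j,\tag{15}$$
with an extra factor $\log(1/|y|)$ for each $j$ such that $a_{j-1}+a_j=n_j$.

### Step 4. The case $d\le2$, and the piece $g_*$ when $\omega>0$

Suppose $d\le2$. By Lemma 3 we may use (15) with $(u_j,a_j)=(2,d/8)$ for marked entries and $(\infty,b/2)$ for the others. The trace is $O(\Pi|y|^{d/2-2-(1-b)(k-2)})$. By (13), the piece at scale $\rho$ contributes $O(\Pi(t\rho)^{2-d/2-\omega}t^{\kappa(k-2)})$. Since $\omega>3-d\ge2-d/2$, the sum over all pieces satisfies (12).

From now on $d\ge3$. Use (15) with $(2,1/2)$ for marked entries and $(\infty,b/2)$ for the others. Since $k\ge3$, at most one resolvent is adjacent to both marked entries. Therefore
$$|\operatorname{tr}(\tilde RW_1\cdots\tilde RW_k)|\lesssim\Pi\,|y|^{-(1-b)(k-2)}\log(1/|y|).\tag{16}$$
By (14), this proves (12) for $g_*$ when $\omega>0$.

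### Step 5. The piece $g_*$ when $\omega=0$

Here $k=3$, $p=\infty$ and $N=d-4$, and the logarithm must be removed. By cyclicity we may assume that $W_1$ and $W_2$ are marked. We need $|\mathcal T(g_*;\mathbf W)|\lesssim t^{-N}\Pi$.

For $h\in C_c^\infty(\mathbb R)$ write $h_{123}=h[E_1,E_2,E_3]$, $h_{1223}=h[E_1,E_2,E_2,E_3]$, and so on. Fix $\theta$ and let $\xi_1=\xi$, $\xi_2=\xi-\theta_1$, $\xi_3=\xi+\theta_3$. Then
$$\operatorname{div}_\xi(\xi\,h_{123})=d\,h_{123}+\sum_{j=1}^3\big(E_1+E_j-|\xi_1-\xi_j|^2\big)h_{123j}.$$
The Leibniz rule for divided differences gives $(E_1+E_j)h_{123j}=2(Eh)_{123j}-h_{123}-h_{23j}$. Also $\sum_j(Eh)_{123j}=((Eh)')_{123}$. The divergence has integral zero, so
$$\int\big(2Eh'+(d-2)h\big)_{123}\,d\xi=\int\Big(h_{223}+h_{233}+|\theta_1|^2h_{1223}+|\theta_3|^2h_{1233}\Big)d\xi.\tag{17}$$

Choose
$$h(E)=-\frac{\chi_*(E)\,G_{N-1/2}(t^2E)}{2t^2E}.$$
By (2), $2Eh'+(d-2)h=g_*+h^\sharp$, where both $h$ and $h^\sharp$ have size $t^{-N-2}$ at scale $1$. Integrate (17) against $\prod\widehat W_j(\theta_j)$. By (13), it suffices to bound each resulting trace, other than that for $g_*$, by $C\Pi|y|^{-2}$.

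*The term $h^\sharp_{123}$.* Estimate (16) gives $\Pi|y|^{-1}\log(1/|y|)$.

*The terms $h_{223}$ and $h_{233}$.* These do not depend on $\xi_1$. Integrating in $\xi_1$ leads to $\operatorname{tr}(\tilde R^2W_2\tilde RZ)$ and $\operatorname{tr}(\tilde RW_2\tilde R^2Z)$, where $Z=W_3W_1$. Since $W_2$ is marked, we may restrict $\widehat Z$ to $|\theta|\ge c$. Then $\|Z\|_{\dot H^{-1/2}}\lesssim K\varepsilon$, and (15) gives $\Pi|y|^{-1}\log(1/|y|)$.

*The term $|\theta_1|^2h_{1223}$.* Up to sign, the trace is $\operatorname{tr}(\tilde R(\Delta W_1)\tilde R^2W_2\tilde RW_3)$. Use (15) with $(a_1,a_2,a_3)=(\frac12,\frac12,0)$. All the inequalities $a_{j-1}+a_j\le n_j$ are strict, so the bound is $\Pi|y|^{-2}$.

*The term $|\theta_3|^2h_{1233}$.* Up to sign, the trace is $\operatorname{tr}(\tilde RW_1\tilde RW_2\tilde R^2(\Delta W_3))$. Decompose $\Delta W_3=\sum_\ell Z_\ell$ into smooth dyadic pieces at frequencies $\ell\lesssim1$. The traces can be summed by dominated convergence in the Fourier integral. By the definition of $\varepsilon$,
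$$\|Z_\ell\|_\infty\lesssim\ell^2K,\qquad\|Z_\ell\|_{\dot H^{-1/2}}\lesssim\ell^2\,\ell^{-\sigma-1/2}\varepsilon.$$
Let $\delta=1/(2\sigma+1)$, $(a_1,a_2,a_3)=(\frac12,\frac12-\delta,\delta)$ and $u_j=1/a_j$. Interpolation between $\mathfrak S_2$ and the operator norm shows that (15) applies to $(W_1,W_2,Z_\ell)$ with
$$A_1\lesssim\varepsilon,\qquad A_2\lesssim\varepsilon^{1-2\delta}K^{2\delta},\qquad A_3\lesssim\ell\,\varepsilon^{2\delta}K^{1-2\delta}.$$
Again all the inequalities are strict. We obtain $\ell\,\Pi|y|^{-2}$, which is summable over $\ell$.

### Step 6. The pieces $g_\rho$ for $d\ge3$

Split each cutoff as
$$\chi(\xi/C_0)=\chi(\xi/2\rho)+\big[\chi(8\xi/c)-\chi(\xi/2\rho)\big]+\big[\chi(\xi/C_0)-\chi(8\xi/c)\big].$$
Call the three parts, and the corresponding resolvent factors, *near*, *middle* and *far*. Expand $\mathcal T(g_\rho;\mathbf W)$ accordingly before passing to resolvents.

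A term with no near factor vanishes, since then all $E_j>\rho^2$. Near and middle factors are supported in $|\xi|\le c/4$. So in a nonzero term each marked entry is adjacent to a far factor. For the remaining terms we claim that
$$|\text{trace}|\lesssim\rho^{d-4+\kappa}\,|y|^{-(1-b)(k-2)}\,\Pi.\tag{18}$$
Given (18), formula (14) bounds the contribution of $g_\rho$ by $C\rho^\kappa t^{\kappa(k-2)}\Pi$. This is summable over $\rho$, and (12) follows.

To prove (18), replace $W_j$ by $\rho^{-2}W_j(\cdot/\rho)$ and $z$ by $z/\rho^2$, and dilate the cutoffs correspondingly. The trace is unchanged. The $L^p$ norms are multiplied by $\rho^{-\kappa}$, and the squared $L^2$ norms by $\rho^{d-4}$. Now normalize the marked entries in $L^2$ and the others in $L^p$. In the new variables $|\operatorname{Re}z|\le1$ and $|y|\le1$, and (18) follows from
$$|\text{trace}|\lesssim\rho^\kappa|y|^{-(1-b)(k-2)}.\tag{19}$$

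Write $B$ for any middle or far factor. Its symbol is supported in $|\xi|\ge2$, and its derivatives of order $j$ are $O(|\xi|^{-2-j})$. The part at frequency $\ell\gtrsim1$ therefore has a kernel of norm $O(\ell^{-\kappa})$ in $L^1\cap L^{p'}$. By Young's inequality,
$$\|B\|_{L^u\to L^v}\lesssim1\qquad\text{whenever }0\le\tfrac1u-\tfrac1v\le\tfrac1p.$$
A far factor is supported in $|\xi|\gtrsim1/\rho$, so for it these norms are $O(\rho^\kappa)$. In what follows every $B$ is estimated in one of these norms. At least one is far, which supplies the factor $\rho^\kappa$ in (19).

Decompose each near factor into pieces $P_L(\cdots)P_L$ of norm at most $1/L$, where $|y|\lesssim L\lesssim1$. Cut the cyclic product at the near factors. This leaves blocks of the form $P_LWBW\cdots BWP_{L'}$.

Call $X=(BW)\cdots(BW)P_L$ an *arm* if all its entries $W$ are unmarked. We allow $X=P_L$, and we allow complex conjugates of the entries and symbols. An unmarked $W$ maps $L^{r'}$ to $L^r$ and $L^\infty$ to $L^p$. Hence Lemma 3 gives
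$$\|X\|_{L^2\to L^{r'}}\lesssim L^{b/2},\qquad\|X\|_{L^2\to L^\infty}\lesssim L^{1/2}\lesssim L^{b/2}.$$
If $X$ contains a factor $B$, then also $\|X\|_{L^2\to L^2}\lesssim L^{b/2}$, because $B$ maps $L^r$ to $L^2$. Recall that $\|WX\|_{\mathfrak S_2}\le\|W\|_2\|X\|_{L^2\to L^\infty}$. There are three kinds of block.

- A block with no marked entry has the form $P_LWX'$. Its operator norm is $O((LL')^{b/2})$.
- A block with one marked entry $W$ has the form $X^*WX'$. One of the arms contains a $B$, since $W$ is adjacent to a far factor. Estimate that arm from $L^2$ to $L^2$, and the other from $L^2$ to $L^\infty$. The $\mathfrak S_2$ norm of the block is $O((LL')^{b/2})$.
- A block with both marked entries has the form $X^*WYW'X'$, where $Y=B$ or $Y=(BW)\cdots(BW)B$ with unmarked entries. The operator $Y$ is bounded on $L^2$, because $B$ maps $L^2$ to $L^2\cap L^{r'}$. The $\mathfrak S_1$ norm of the block is $O((LL')^{1/2})$.

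By Hölder's inequality, each near factor thus costs at most $\sum_LL^{b-1}\lesssim|y|^{b-1}$. This proves (19) if there are at most $k-2$ near factors.

Otherwise there is exactly one factor $B$, and it is adjacent to both marked entries. So there is a block of the third kind. Its ends belong to two different near factors, because $k-1\ge2$. Each of these two costs only $\sum_LL^{-1+1/2+b/2}\lesssim|y|^{(b-1)/2}$. The other $k-3$ near factors cost $|y|^{b-1}$ each. This again gives (19), and the proposition is proved. ∎

## 5. Proof of Theorem 1

### Parts (a) and (b)

Let $V\in H^s$ with $s\ge0$; the case $s=0$ always holds. Take $\sigma=s+1$. Then
$$\sum_{M\ge2}M^{2s}e_M\lesssim\|V\|_{H^s}^2.\tag{20}$$

Let $k\ge3$. By (3) and (8), the smooth even function $\alpha_{k,M}$ has Fourier transform supported in $[-C_kM,C_kM]$. It therefore equals its convolution with $M\varphi(M\cdot)$ for a fixed Schwartz function $\varphi$. Proposition 5 then gives
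$$|\alpha_{k,M}^{(j)}(t)|\le C_{V,j,k}\,M^j\,(|t|+M^{-1})^{\kappa(k-2)}e_M.\tag{21}$$
By interpolation, $\|\alpha_{k,M}\|_{C^{2s}[-T,T]}\lesssim_TM^{2s}e_M$. By (20),
$$\alpha_k:=\alpha_k[S_1V]+\sum_{M\ge2}\alpha_{k,M}=\lim_{M\to\infty}\alpha_k[S_MV]$$
converges in $C^{2s}_{\rm loc}(\mathbb R)$, with a uniform polynomial bound.

For $k=2$, since $V$ is real, (8) and dominated convergence show that $\alpha_2[S_MV]$ converges boundedly to
$$\alpha_2(t)=C_2\int\Omega(t|\theta|)\,|\widehat V(\theta)|^2d\theta,\qquad\Omega(u)=\int_0^1G_{\nu_2}\big(\lambda(1-\lambda)u^2\big)\,d\lambda,$$
where $C_2\ne0$. By (3), or by the cosine formula if $\nu_2=-1/2$,
$$\Omega(u)=\int\cos(u\tau)\,d\varpi(\tau)$$
for a nonzero, finite, positive, absolutely continuous measure $\varpi$ on $[0,\frac12]$. Hence $\|\Omega(\cdot\,|\theta|)\|_{C^{2s}}\lesssim\langle\theta\rangle^{2s}$, and $\alpha_2\in C^{2s}$.

We have $S_MV\to V$ in the weighted norm of Lemma 4(1), where the exponent is finite. So for each $k\ge2$, $\alpha_k$ represents $w_k[V]$ in the form (1). By Lemma 4, formula (1) holds with
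$$\alpha_V=\alpha_2+\dots+\alpha_{k_0}+\alpha_{>k_0},$$
and $\alpha_V\in C^{2s}_{\rm loc}$ on taking $k_0$ large.

The function $\alpha_V$ grows at most exponentially, and (1) holds for all the test functions of Section 3. Take $\phi=(4\pi\tau)^{-1/2}e^{-t^2/4\tau}$, so that $f(E)=e^{-\tau E}$ and $\mathcal D^N\phi=(-2\tau)^{-N}\phi$. In the heat trace, a term $t^{2j}$ of $\alpha_V$ produces a nonzero constant times $\tau^{j+2-d/2}$. The remainder $o(t^{2m})$ produces $o(\tau^{m+2-d/2})$. This identifies the Taylor coefficients and completes (a) and (b).

### Parts (c) and (d)

For $s>0$ and $2\le q\le\infty$, say that a function $F$ has property $\mathcal P(s,q)$ if $t^{-2s}(F-P)\in L^{q/2}((0,1),dt/t)$ for some even polynomial $P$. By Hölder's inequality, this implies $\mathcal P(s',q')$ whenever $s'<s$ and $q'\le q$.

**Lemma 6.** If $V\in H^s$ with $s\ge0$, then $\alpha_V-\alpha_2$ has $\mathcal P(s+\kappa/2,\infty)$.

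*Proof.* The even function $\alpha_{>k_0}$ is as smooth as we wish, so it suffices to treat one $\alpha_k$ with $k\ge3$. Put $a=2s+\kappa$. Let $T_M$ be the Taylor polynomial of $\alpha_{k,M}$ at $0$ of degree $\lfloor a\rfloor$. It is even. By (21) its coefficients are $O(M^{2s}e_M)$, so $\sum_MT_M$ converges.

Let $0<t<1$. If $tM\le1$, Taylor's theorem and (21) give
$$|\alpha_{k,M}(t)-T_M(t)|\lesssim(tM)^{\lfloor a\rfloor+1}M^{-\kappa}e_M\le t^aM^{2s}e_M.$$
If $tM>1$, then (21) gives
$$|\alpha_{k,M}(t)|+|T_M(t)|\lesssim t^\kappa e_M+(tM)^{\lfloor a\rfloor}M^{-\kappa}e_M\lesssim t^aM^{2s}e_M.$$
Sum over $M$ using (20). ∎

**Lemma 7.** If $\alpha_2$ has $\mathcal P(s,q)$, then $V\in H^{\lfloor s\rfloor}$. If $s$ is not an integer, then $\alpha_2$ has $\mathcal P(s,q)$ if and only if $V\in B^s_{2,q}$.

*Proof.* For an integer $n\ge0$ put
$$\Omega_n(u)=(-1)^{n+1}\int\Big(\cos u\tau-\sum_{j\le n}\frac{(-1)^j(u\tau)^{2j}}{(2j)!}\Big)d\varpi(\tau).$$
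For $u>0$ the integrand, with the sign included, is positive for almost every $\tau$. The quotient $\Omega_n(u)/u^{2n+2}$ has a positive limit at $0$. By the Riemann–Lebesgue lemma, $\Omega_n(u)/u^{2n}$ has a positive limit at infinity. Thus $\Omega_n(u)\asymp u^{2n}\min(u^2,1)$.

Suppose $V\in H^n$, and let $T$ be the Taylor polynomial of $\alpha_2$ of degree $2n$. Then
$$|\alpha_2(t)-T(t)|\asymp t^{2n}\int\min(t^2|\theta|^2,1)\,|\theta|^{2n}|\widehat V|^2d\theta=o(t^{2n}).\tag{22}$$
Suppose also that $n<s$ and that $\mathcal P(s,q)$ holds with the polynomial $P$. Then $\alpha_2-P=O(t^{2s})$ along some sequence $t\to0$. Since $P$ is even, comparison with (22) forces $P-T=O(t^{2n+2})$. If $s\ge n+1$, then (22) and Fatou's lemma along this sequence give $V\in H^{n+1}$. Induction from $n=0$ proves the first assertion.

Now let $n<s<n+1$. Either condition in the second assertion implies $V\in H^n$. By the preceding paragraph, $\mathcal P(s,q)$ holds if and only if it holds with $P=T$. By (22), this means that
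$$t^{n-s}\Big(\int\min(t^2|\theta|^2,1)\,|\theta|^{2n}|\widehat V|^2d\theta\Big)^{1/2}\in L^q((0,1),dt/t).$$
This is the $K$-functional condition for $|D|^nV\in(L^2,H^1)_{s-n,q}=B^{s-n}_{2,q}$; see [BL, Theorem 6.2.4]. ∎

Fix $s>0$ and put $s_*=\sup\{a\in[0,s]:V\in H^a\}$. By Lemma 6, $\alpha_V-\alpha_2$ has $\mathcal P(s',q')$ for all $0<s'<s_*+\kappa/2$ and all $q'$.

Suppose that $\alpha_V$ has $\mathcal P(s,q)$. If $s_*<s$, choose a noninteger $s'$ with $s_*<s'<\min(s,s_*+\kappa/2)$. Then $\alpha_2$ has $\mathcal P(s',2)$, so $V\in H^{s'}$ by Lemma 7, a contradiction. Hence $s_*=s$, and $\alpha_2$ has $\mathcal P(s,q)$. Lemma 7 now gives $V\in H^s$ if $s$ is an integer, and $V\in B^s_{2,q}$ otherwise.

Conversely, let $V\in B^s_{2,q}$ with $s$ noninteger. Then $s_*=s$, so both $\alpha_2$ and $\alpha_V-\alpha_2$ have $\mathcal P(s,q)$. The remaining implication in (c) follows from (b). Theorem 1 is proved. ∎

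## 6. Proof of Theorem 2

Let $\mathcal X$ be the Banach space of real radial $C^\beta$ functions supported in $|x|\le4$. Suppose, for a contradiction, that every $V\in\mathcal X$ satisfies (1) with a locally bounded $\alpha_V$.

### Step 1. Isolating the cubic term

Let $\Phi$ be the set of even test functions $\phi$ such that the restriction of $t^{2N+4-d}\mathcal D^N\phi$ to $t>0$ is supported in $[5,6]$ and has $L^1$ norm at most $1$. By our assumption and Lemma 4(3), there is a fixed $k_0\ge3$ such that
$$\sup_{\phi\in\Phi}\Big|\sum_{k=2}^{k_0}w_k[V](\phi)\Big|<\infty\qquad\text{for each }V\in\mathcal X.$$
Apply this to $V,2V,\dots,(k_0-1)V$ and invert a Vandermonde matrix. It follows that $\sup_{\phi\in\Phi}|w_3[V](\phi)|<\infty$ for each $V\in\mathcal X$.

By polarization, the associated symmetric trilinear forms are pointwise bounded. They are continuous by Lemma 4(1). The uniform boundedness principle for multilinear forms shows that they are uniformly bounded. Hence
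$$\sup_{5\le t\le6}|\alpha_3[W](t)|\lesssim\|W\|_{C^\beta}^3\tag{23}$$
for all complex, smooth, radial $W$ supported in $|x|\le4$.

### Step 2. A very degenerate phase

For $a=(a_1,a_2,a_3)$ near $(1,1,1)$, let $\varrho(a)$ be the circumradius of the triangle with sides $a_j$. Put $t_0=3\sqrt3\in(5,6)$ and
$$\psi(1+x)=1+x+\tfrac32x^2+c_3x^3+c_4x^4+c_5x^5,\qquad\Theta(a)=t_0\varrho(a)-\sum_j\psi(a_j).$$
Use coordinates $a_j=1+u+y_j$, with $y$ in the plane $y_1+y_2+y_3=0$. When $u=0$, Heron's formula gives
$$t_0\varrho=3\prod_j(1+y_j)(1-2y_j)^{-1/2}=3+\tfrac32|y|^2+O(|y|^3).$$
Since $\varrho$ is homogeneous of degree one,
$$\Theta=-\tfrac92u^2+O(|(u,y)|^3).$$
So for small $y$, $\Theta$ has a nondegenerate critical point $u(y)=O(|y|^2)$ in the variable $u$. The critical value $\Psi(y)$ is smooth, is $O(|y|^3)$, and is symmetric in $y_1,y_2,y_3$.

We claim that the real numbers $c_3,c_4,c_5$ can be chosen so that
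$$\Psi(y)=O(|y|^6).\tag{24}$$
Let $\pi_n=\sum_jy_j^n$. On the plane $\sum y_j=0$, the symmetric polynomials are generated by $\pi_2$ and $\pi_3$. Also $\pi_4=\frac12\pi_2^2$ and $\pi_5=\frac56\pi_2\pi_3$. So for $n=3,4,5$ the Taylor term of $\Psi$ of degree $n$ is a multiple of $\pi_n$. Since $u(y)$ is a critical point,
$$\frac{\partial\Psi}{\partial c_n}=-\sum_j(u(y)+y_j)^n=-\pi_n(y)+O(|y|^{n+1}).$$
We can therefore choose $c_3,c_4,c_5$ in turn to cancel the terms of degrees $3,4,5$, without changing the lower terms. This proves (24).

### Step 3. The test potentials

Take nonnegative $\eta_1,\eta_2\in C_c^\infty(\mathbb R)$, supported very near $1$ and $1/\sqrt3$ respectively, and positive at those points. For $\Lambda\ge1$ define $W$ by
$$\widehat W(\Lambda\theta)=\Lambda^{-d/2}e^{-i\Lambda\psi(|\theta|)}\eta_1(|\theta|).$$
Then
$$W(x)=(2\pi)^{-d}\Lambda^{d/2}\int e^{i\Lambda(x\cdot\theta-\psi(|\theta|))}\eta_1(|\theta|)\,d\theta.$$
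The Hessian of $\psi(|\theta|)$ has eigenvalues $\psi''\approx3$ and $\psi'/|\theta|\approx1$. Stationary phase gives $\|\nabla^jW\|_\infty\lesssim\Lambda^j$, and so $\|W\|_{C^\beta}\lesssim\Lambda^\beta$.

For $|x|\ge3$ the phase is nonstationary. A smooth radial truncation of $W$ to $|x|\le4$ therefore changes it by $O(\Lambda^{-\infty})$ in the Schwartz topology. By (8) and (23), the function $U(t)=\langle G_\nu(t^2\cdot);W,W,W\rangle$, where $\nu=\nu_3=N+\frac{5-d}2$, satisfies
$$\sup_{[5,6]}|U|\lesssim\Lambda^{3\beta},\qquad\sup_{\mathbb R}|U|\lesssim\Lambda^{d/2}.$$
The operator $\eta_2(D_t/\Lambda)$ is convolution with a Schwartz function at scale $1/\Lambda$. Consequently
$$\big|[\eta_2(D_t/\Lambda)U](t_0)\big|\lesssim\Lambda^{3\beta}.\tag{25}$$

### Step 4. Asymptotics

The map $(\theta_1,\theta_2)\mapsto a=(|\theta_1|,|\theta_2|,|\theta_1+\theta_2|)$ is a proper submersion over a neighbourhood of $(1,1,1)$. So, for a smooth positive density $\mathcal J$,
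$$U(t)=\Lambda^{d/2}\int_\Sigma\int G_\nu(t^2\Lambda^2Q)\,e^{-i\Lambda\sum\psi(a_j)}\,\mathcal J(a)\prod_j\eta_1(a_j)\,da\,d\lambda,$$
where $Q=\lambda_1\lambda_2a_1^2+\lambda_2\lambda_3a_2^2+\lambda_3\lambda_1a_3^2$.

Put $x=\sqrt Q$. By (3), applying $\eta_2(D_t/\Lambda)$ and evaluating at $t_0$ replaces $G_\nu(t^2\Lambda^2Q)$ by a nonzero constant times
$$\int_{-1}^1(1-v^2)^{\nu-1/2}\eta_2(vx)e^{i\Lambda t_0vx}dv=\Lambda^{-\nu-1/2}e^{i\Lambda t_0x}\Big(\sum_{j=0}^2\Lambda^{-j}A_j(x)+O(\Lambda^{-3})\Big).$$
This is the standard endpoint expansion at $v=1$ [E, §2.8]. It is uniform in $x$, because $x$ is bounded and the integral vanishes for $x<\min\operatorname{supp}\eta_2$. The $A_j$ are smooth and supported in $\operatorname{supp}\eta_2$, and $A_0$ is a nonzero constant times $x^{-\nu-1/2}\eta_2(x)$.

Place the origin at the circumcentre of the triangle $\xi_1\xi_2\xi_3$. Then
$$Q=\varrho(a)^2-\Big|\sum_j\lambda_j\xi_j\Big|^2.$$
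So, as a function of $\lambda$, $\sqrt Q$ has a unique nondegenerate maximum, with value $\varrho(a)$. At $a=(1,1,1)$ this maximum is $1/\sqrt3$, attained at the centre of $\Sigma$. By taking the supports of $\eta_1,\eta_2$ small, we localize all three amplitudes as close to this point as we wish.

The phase is $t_0\sqrt Q-\sum\psi(a_j)$. Apply stationary phase with parameters [H, Theorem 7.7.6], first in the two variables $\lambda$ and then in $u$. This contributes a factor $\Lambda^{-3/2}$. Since $\frac d2-\nu-\frac12-\frac32=d-N-\frac92$, we obtain
$$[\eta_2(D_t/\Lambda)U](t_0)=C\Lambda^{d-N-9/2}\big(\mathcal I(\Lambda)+O(\Lambda^{-1})\big),\qquad\mathcal I(\Lambda)=\int_{\mathbb R^2}e^{i\Lambda\Psi(y)}A(y)\,dy.$$
Here $C\ne0$, and $A\in C_c^\infty$ is nonnegative and independent of $\Lambda$, with $A(0)>0$.

### Step 5. The contradiction

By (25), and by complex conjugation for negative $\Lambda$,
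$$|\mathcal I(\Lambda)|\lesssim(1+|\Lambda|)^{-\delta},\qquad\delta=\min\big(\tfrac12,\ d-N-\tfrac92-3\beta\big).$$
The hypothesis on $\beta$ says that $\delta>1/3$. For small $\epsilon>0$,
$$\int A\,e^{-\Psi^2/\epsilon^2}dy=\frac\epsilon{2\sqrt\pi}\int e^{-\epsilon^2\Lambda^2/4}\,\mathcal I(\Lambda)\,d\Lambda\lesssim\epsilon^\delta.$$
By (24), the disc $|y|\le\epsilon^{1/6}$ alone contributes at least a positive constant times $\epsilon^{1/3}$ to the left side. This is impossible as $\epsilon\to0$. Theorem 2 is proved. ∎
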